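\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SIR}{\mathrm{SIR}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Uplink SIR of co-operative cellular networks with user-centric clusters of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an uplink in which the $K$ base stations (BSs) nearest to a mobile, each with $L$ antennas, jointly apply a linear minimum-mean-square-error receiver against a Poisson field of interferers. Govindasamy and Bergel found the asymptotic signal-to-interference ratio (SIR) of this system for fixed $K$ and $L\to\infty$. We find it whenever $KL\to\infty$ and the network has more antennas than mobiles per unit area. The BSs may be periodic or random, and $L$ may be fixed, even at one. The received power in the earlier formula is replaced by the power that survives zero-forcing of the entire infinite network, and the constant becomes a function of the load. It follows that the earlier formula holds uniformly in $K$ as $L\to\infty$. For fixed $L$ there is a sharp threshold. Below unit load the SIR grows as $K^{\alpha/2-1}$, where $\alpha$ is the path-loss exponent. At unit load it diverges more slowly. Above unit load it stays finite, and the mean-square error under full co-operation is given by an exact formula.
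\end{abstract}

\section{Introduction}

In a user-centric network, each mobile is detected jointly by the base stations (BSs) around it. Performance can be improved by adding antennas to each BS or by enlarging the co-operating cluster. The second option is the natural one in cell-free networks, whose BSs have few antennas each, so it is important to know what a large cluster can achieve.

Govindasamy and Bergel \cite{GB} analyzed the linear minimum-mean-square-error (MMSE) receiver on $K$ BSs with $L$ antennas each. Their mobiles form a Poisson point process (PPP) of density $\lambda$, the fading is Rayleigh, and the path-loss exponent is $\alpha>2$. Their main theorem states that, for fixed $K$, the signal-to-interference ratio (SIR) satisfies
\begin{align}\label{e:GB}
\frac{\SIR}{(KL)^{\alpha/2-1}P_K}\longrightarrow
\left[\frac{\alpha}{2\pi^2\lambda}\sin\left(\frac{2\pi}{\alpha}\right)\right]^{\alpha/2}
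\qquad (L\to\infty)
\end{align}
in probability, where $P_K$ is the mean power received by the cluster. This does not determine what happens when $K$ grows with $L$, or when only $K$ grows.

In this work we allow $K$ and $L$ to vary freely. The governing parameter is the \emph{load} $\theta=\lambda/(L\lambda_b)$, where $\lambda_b$ is the BS density. For $\theta<1$ we obtain an asymptotically exact expression for the SIR as $KL\to\infty$, of which \eqref{e:GB} is the limiting case $\theta\to0$. For $\theta\ge1$ we show that the growth law $K^{\alpha/2-1}$ fails.

For a single BS, the constant in \eqref{e:GB} goes back to \cite{GBS}, the exact SIR distribution was found in \cite{Ali}, and partial zero-forcing was studied in \cite{Jindal}. A downlink counterpart of \cite{GB}, again for $L\to\infty$, appears in \cite{BG}. For distributed antennas, \cite{Cott} approximates the rate per unit area of an extended network, and \cite{Sena} approximates the performance of zero-forcing. It was shown in \cite{LHA} that out-of-cluster interference caps the spectral efficiency of a finite cluster as the transmit power grows. Our results describe how the corresponding cap for a linear receiver depends on the cluster size. We are not aware of an earlier limit theorem for this model with $K\to\infty$.

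The proof of \eqref{e:GB} uses a random-matrix theorem of Bai and Silverstein \cite{BS}. That theorem, like the deterministic equivalents of \cite{HLN}, relies on each channel being spread over many antennas. When $L$ is fixed, most of the energy of a channel lies on a few antennas, and the normalized SIR remains random in the limit. We handle this by separating two scales. On the scale of the cluster we derive an integral equation, which is a continuum relative of the effective-interference equations of \cite{TH,BS}. On the scale of the BS spacing we show that the inverse interference covariance becomes a multiple of an orthogonal projection. We count the dimension of that projection by the mass-transport principle, used as in \cite{AL}. The main contributions are the following.
\begin{itemize}
\item We give one asymptotic formula for the SIR, valid for all $K$ and $L$ with $KL$ large and $\theta<1$ (Theorem~\ref{t:main}).
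\item We show that \eqref{e:GB} holds uniformly over all cluster sizes (Corollary~\ref{c:unif}).
\item We show that $\theta=1$ is the exact threshold for unbounded co-operation gain, and we compute the mean-square error under full co-operation at every load (Theorem~\ref{t:thr}).
\end{itemize}
We do not determine the exact rate of growth at $\theta=1$.

\section{System Model}

The BSs form a simple point process $\Psi$ in the plane, with no BS at the origin. We assume that the law of $\Psi$ is invariant and ergodic under the translations of a lattice $\Lambda$ with fundamental cell $\cV$. The mean number of BSs in $\cV$ is $\lambda_b|\cV|$, with $0<\lambda_b<\infty$. This includes both models considered in \cite{GB}, the homogeneous PPP and the hexagonal grid with a fixed offset. Let $r_1\le r_2\le\cdots$ be the distances of the BSs from the origin. Each BS has $L$ antennas. We write $\cA$ for the set of all antennas and $z_a$ for the position of antenna $a$. The disc of radius $r$ about $y$ is $B(y,r)$, and $B_r=B(0,r)$.

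The interfering mobiles form an independent PPP $\Phi$ of density $\lambda$. The channel of a mobile at $x$ is the vector $h_x$ with entries
\begin{align}
h_x(a)=g_{x,a}|x-z_a|^{-\alpha/2},\qquad a\in\cA,
\end{align}
where the $g_{x,a}$ are i.i.d.\ $\mathcal{CN}(0,1)$. Since $\alpha>2$, almost surely (a.s.) $h_x\in\ell^2(\cA)$ for every mobile, and $(h_x(a))_{x\in\Phi}\in\ell^2(\Phi)$ for every antenna. The fading can be generated by giving each mobile an i.i.d.\ Gaussian sequence as a mark, assigned to the antennas in order of distance. An independently marked PPP is mixing, so the whole network is ergodic under $\Lambda$.

A \emph{probe} at $y\notin\Psi$ is an additional mobile with independent fading. Its channel $h_y$ has covariance $D_y=\operatorname{diag}(|y-z_a|^{-\alpha})$. For a finite set $\cC$ of antennas, let $R_\cC$ be the restriction of $\sum_{x\in\Phi}h_xh_x^\dagger$ to $\cC$. We extend $R_\cC^{-1}$ by zero to $\ell^2(\cA)$. As in \cite{GB}, the channels are known and thermal noise is neglected. The MMSE receiver then gives the probe the SIR
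\begin{align}\label{e:var}
S(y;\cC)=h_y^\dagger R_\cC^{-1}h_y
=\max_{\operatorname{supp}c\subset\cC}\frac{|c^\dagger h_y|^2}{\sum_{x\in\Phi}|c^\dagger h_x|^2}.
\end{align}
This identity holds with any vector in place of $h_y$, so $R_\cC^{-1}$ increases with $\cC$. We identify a disc with the set of antennas in it, and put $S_\infty(y)=\sup_\cC S(y;\cC)$.

The test mobile is a probe at the origin, served by the $K$ nearest BSs, with ties broken arbitrarily. We denote its SIR by $\SIR$, its spectral efficiency by $\eta=\log_2(1+\SIR)$, and its channel restricted to these BSs by $h_0^{[K]}$. We also put
\begin{align}
P_K=L\sum_{k=1}^Kr_k^{-\alpha},\qquad \theta=\frac{\lambda}{L\lambda_b}.
\end{align}
The parameters $\alpha$ and $\lambda$ and the law of $\Psi$ are fixed throughout.

Finally, let $\Pi$ be the orthogonal projection of $\ell^2(\cA)$ onto $\{h_x:x\in\Phi\}^\perp$. Its range consists of the combiners that null every interferer in the plane. The power of the test mobile that survives this projection is
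\begin{align}
\Gamma_{K,L}=\|\Pi h_0^{[K]}\|^2.
\end{align}

\section{SIR and Spectral Efficiency for Arbitrary Cluster Sizes}

\subsection{Convergence of the normalized SIR}

We first define the constant in the limit. Let $\sigma$ be the uniform probability measure on the unit disc, and let $0\le\theta<1$. For a $\sigma$-integrable function $q\ge0$, set
\begin{align}\label{e:sw}
s(x)=\int\frac{q(u)\,\sigma(du)}{|x-\sqrt\theta u|^{\alpha}}\quad(|x|>\sqrt\theta),
\qquad
w(u)=\frac1\pi\int_{|x|>\sqrt\theta}\frac{|x-\sqrt\theta u|^{-\alpha}}{1+s(x)}\,dx .
\end{align}
In rescaled units, the cluster is the disc of radius $\sqrt\theta$. Then $s(x)$ is the SIR of a mobile outside the cluster, and $w$ is the effective interference that these mobiles leave inside it. For $t\ge0$ and $0<\ve\le1/2$, consider the equation
\begin{align}\label{e:fp}
q(u)\left(w(u)+t\,1_{\{|u|\le\ve\}}\right)=1-\theta\qquad\sigma\text{-a.e.}
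\end{align}
The parameters $t$ and $\ve$ are needed only in the proofs.

\begin{lemma}\label{l:fp}
Equation \eqref{e:fp} has a unique nonnegative integrable solution $q_{t,\ve}$, and it is bounded. Define $\kappa(\theta)=1/w(0)$, with $w$ taken from the solution for $t=0$. Then
\begin{align}
&\lim_{\theta\to0}\kappa(\theta)=\kappa(0)=\left[\frac{\alpha}{2\pi}\sin\left(\frac{2\pi}{\alpha}\right)\right]^{\alpha/2},\label{e:k0}\\
&\max\left\{\kappa(0),\,\left(\tfrac\alpha2-1\right)\theta^{\alpha/2-1}\right\}\le\kappa(\theta)\le\tfrac\alpha2-1,\label{e:kb}\\
&\lim_{\ve\to0}\frac1{\ve^2}\int_{|u|\le\ve}q_{t,\ve}\,d\sigma=\frac{(1-\theta)\kappa(\theta)}{1+t\kappa(\theta)}.\label{e:stab}
\end{align}
\end{lemma}
{\it Proof:} See Appendix~\ref{a:fp}.

\begin{theorem}\label{t:main}
For $\theta<1$, define
\begin{align}\label{e:asym}
\SIR_{\mathrm{asym}}=\kappa(\theta)\,(\pi\lambda)^{-\alpha/2}\,(KL)^{\alpha/2-1}\,\Gamma_{K,L}.
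\end{align}
Then, for every $\delta>0$,
\begin{align}\label{e:main}
\lim_{n\to\infty}\ \sup_{K,L:\ KL\ge n,\ L\lambda_b>\lambda}
\Pr\left(\left|\frac{\SIR}{\SIR_{\mathrm{asym}}}-1\right|>\delta\right)=0.
\end{align}
\end{theorem}
\noindent{\it Proof:} We use four more lemmas. The first concerns the infinite network. For a quantity $f_a$ attached to the antennas in a $\Lambda$-equivariant way, write
$\langle f_a\rangle_\cA=(L\lambda_b|\cV|)^{-1}\E\sum_{z_a\in\cV}f_a$
for its value at an average antenna.

\begin{lemma}\label{l:inf}
The following hold.
\begin{enumerate}
\item[(a)] A.s., $\Pi\ne0$ if $\theta<1$ and $\Pi=0$ if $\theta\ge1$. Moreover, $\langle\Pi_{aa}\rangle_\cA=(1-\theta)_+$.
\item[(b)] $|\cV|^{-1}\int_\cV\E[(1+S_\infty(y))^{-1}]\,dy=(1-1/\theta)_+$.
\item[(c)] For each $y$ with $\Pr(y\in\Psi)=0$, a.s.\ $S_\infty(y)=\infty$ if $\theta\le1$, and $S_\infty(y)<\infty$ if $\theta>1$.
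\item[(d)] As $L\to\infty$, $\Gamma_{K,L}/P_K\to1$ in probability, uniformly in $K$.
\end{enumerate}
\end{lemma}
{\it Proof:} See Appendix~\ref{a:inf}.

For a cluster $\cC$ and a number $N\ge1$, which will be close to the number of antennas in $\cC$, put
\begin{align}\label{e:Q}
\varrho=\sqrt{N/(\pi\lambda)},\qquad
\gamma=N\varrho^{-\alpha}=(\pi\lambda)^{\alpha/2}N^{1-\alpha/2},\qquad
Q=\gamma R_\cC^{-1}.
\end{align}

\begin{lemma}\label{l:eig}
If $\cC$ is a deterministic set of at most $2N$ antennas in $B_\varrho$, then $\E\|Q\|^p\le C(p,\alpha)<\infty$ for every $p\ge1$.
\end{lemma}
{\it Proof:} See Appendix~\ref{a:eig}.

The next lemma describes the diagonal of $Q$ on the scale of the cluster. For $\cC\subset B_r$, let $J$ be the coordinate projection onto the antennas of $\cC$ in $B_{\ve r}$. On $\cC$, define $Q_t=(Q^{-1}+tJ)^{-1}$, which corresponds to adding noise of power $t\gamma$ at these antennas. Let
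\begin{align}
\sigma_N=\frac1N\sum_{a\in\cC}\delta_{z_a/r},\qquad
\mu_N=\frac1N\sum_{a\in\cC}(Q_t)_{aa}\,\delta_{z_a/r},
\end{align}
where $\delta_u$ is the unit mass at $u$.

\begin{lemma}\label{l:prof}
Consider deterministic clusters $\cC\subset B_r$ with $N\to\infty$, such that $\sigma_N$ converges weakly to a probability measure $\sigma_0$. Assume one of the following.
\begin{enumerate}
\item[(i)] $r/\varrho\to0$, and either $t=0$ or $\sigma_0=\sigma$. In this case take $\theta=0$ in \eqref{e:fp}.
\item[(ii)] $r/\varrho=\sqrt\theta$ with $\theta\in(0,1)$ fixed, $\sigma_0=\sigma$, and
\begin{align}\label{e:inner}
\frac1{r^2}\int_{B_r}\E\left[\frac{1}{1+\gamma^{-1}h_y^\dagger Q_th_y}\right]dy\to0.
\end{align}
\end{enumerate}
Then $\mu_N(\varphi)\to\int\varphi\,q_{t,\ve}\,d\sigma_0$ in mean square for every continuous $\varphi$. For $\theta=t=0$, the function $q_{t,\ve}$ is the constant $\kappa(0)$.
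\end{lemma}
{\it Proof:} See Appendix~\ref{a:prof}.

The last lemma identifies $Q$ itself near the center of the cluster. We write $\|\cdot\|_F$ for the Frobenius norm.

\begin{lemma}\label{l:loc}
Let $r\to\infty$, and let $L$ either be fixed with $\theta<1$ or tend to infinity. Put $\kappa=\kappa(\theta)$ in the first case and $\kappa=\kappa(0)$ in the second. Take $\cC=B_r$ and $N=\pi L\lambda_br^2$. Set $Q=0$ if $\cC$ has more than $2N$ antennas, an event whose probability tends to zero. Then
\begin{align}
\limsup\frac{1}{\ve^2N}\,\E\|J(Q-\kappa\Pi)J\|_F^2\le e(\ve),
\end{align}
where $e(\ve)$ does not depend on the sequence of radii, and $e(\ve)\to0$ as $\ve\to0$.
\end{lemma}
{\it Proof:} See Appendix~\ref{a:loc}.

It suffices to prove $\SIR/\SIR_{\mathrm{asym}}\to1$ in probability along sequences with $KL\to\infty$ in which each of $K$ and $L$ is either constant or tends to infinity.

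\emph{Case 1: $K$ is constant.} Condition on $\Psi$. Apply Lemma~\ref{l:prof}(i) with $N=KL$, $r=r_K$, $t=0$, and $\varphi(u)=|u|^{-\alpha}$ on the support of $\sigma_0$. This gives $\tr(D_0Q)/P_K\to\kappa(0)$. Given $Q$, the variable $\gamma\,\SIR=h_0^\dagger Qh_0$ has mean $\tr(D_0Q)$ and variance at most $\|Q\|^2P_K^2/L$. Hence $\gamma\,\SIR/P_K\to\kappa(0)$. This is \eqref{e:GB}, for arbitrary BS positions. Lemma~\ref{l:inf}(d) and \eqref{e:k0} finish this case.

\emph{Case 2: $K\to\infty$.} Use the setting of Lemma~\ref{l:loc}, and write $\gamma_r$ for the corresponding $\gamma$. Let $y$ be chosen uniformly from $\Lambda\cap B_{\ve r/2}$, independently of the network. Let $h'_y$ be $h_y$ with its entries set to zero unless $1/M\le|z_a-y|\le M$. For large $r$ we have $Jh'_y=h'_y$, and so
\begin{align}\label{e:split}
|h_y^\dagger(Q-\kappa\Pi)h_y|\le\|h_y\|\Big(\|J(Q-\kappa\Pi)Jh'_y\|+2(\|Q\|+\kappa)\|h_y-h'_y\|\Big).
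\end{align}
There are of order $\ve^2r^2$ choices for $y$, and each antenna is within distance $M$ of a bounded number of them. Therefore
\begin{align}
\frac1L\,\E\|J(Q-\kappa\Pi)Jh'_y\|^2\le\frac{C_M}{\ve^2N}\,\E\|J(Q-\kappa\Pi)J\|_F^2,
\end{align}
with $C_M$ independent of $\ve$, $r$ and $L$. The variables $\|h_y\|^2/L$ and $\|h_y-h'_y\|^2/L$ have the same laws as for $y=0$. Given $\Psi$, their means are finite and independent of $L$, and the second mean tends to zero as $M\to\infty$. Also, $\|Q\|$ is tight by Lemma~\ref{l:eig}. Taking $M$ large and then $\ve$ small in \eqref{e:split}, we get
\begin{align}\label{e:typ}
\limsup\Pr\left(\left|\gamma_rS(y;B_r)-\kappa\|\Pi h_y\|^2\right|>\delta L\right)\le e'(\ve,\delta).
\end{align}
Here $e'(\ve,\delta)\to0$ as $\ve\to0$, and $e'$ does not depend on the sequence of radii.

We now move the probe to the origin. By monotonicity in the cluster,
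\begin{align}
S\big(y;B(y,(1-\ve)r)\big)\le S(y;B_r)\le S\big(y;B(y,(1+\ve)r)\big).
\end{align}
By $\Lambda$-invariance, the joint law of either outer term and $\|\Pi h_y\|^2$ is the same as for $y=0$. Let $r_*=\sqrt{K/(\pi\lambda_b)}$. By the ergodic theorem, with probability tending to one,
\begin{align}
S(0;B_{(1-\ve)r_*})\le\SIR\le S(0;B_{(1+\ve)r_*}).
\end{align}
Apply \eqref{e:typ} with $r=r_\pm=r_*(1\pm\ve)/(1\mp\ve)$. Outside an event of limiting probability at most $2e'(\ve,\delta)$, we obtain
\begin{align}
\gamma_{r_+}\SIR\le\kappa\|\Pi h_0\|^2+\delta L,\qquad
\gamma_{r_-}\SIR\ge\kappa\|\Pi h_0\|^2-\delta L.
\end{align}
The ratios $\gamma_{r_\pm}/\gamma_{r_*}$ tend to one as $\ve\to0$, and $\|\Pi h_0\|^2/L$ is tight. Moreover, $\|h_0-h_0^{[K]}\|^2/L\to0$ in probability. It follows that
\begin{align}\label{e:diff}
\frac1L\left((\pi\lambda)^{\alpha/2}(KL)^{1-\alpha/2}\,\SIR-\kappa\,\Gamma_{K,L}\right)\to0
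\end{align}
in probability.

It remains to check that $\Gamma_{K,L}/L$ is bounded away from zero in probability. If $L\to\infty$, this follows from Lemma~\ref{l:inf}(d) and $P_K/L\ge r_1^{-\alpha}$, and in this case $\kappa(\theta)\to\kappa$ by \eqref{e:k0}. If $L$ is fixed, then $\Gamma_{K,L}\to\|\Pi h_0\|^2$. This limit is a.s.\ positive, because $\Pi\neq0$ and, given the network, $h_0$ has independent Gaussian entries of positive variance. Dividing \eqref{e:diff} by $\kappa\Gamma_{K,L}/L$ completes the proof. \hfill$\blacksquare$

Combining Theorem~\ref{t:main} with Lemma~\ref{l:inf}(d) and \eqref{e:k0} removes the restriction to fixed $K$ from \eqref{e:GB}.

\begin{corollary}\label{c:unif}
For every $\delta>0$,
\begin{align}
\lim_{L\to\infty}\ \sup_{K\ge1}\ \Pr\left(\left|\frac{\SIR}{(KL)^{\alpha/2-1}P_K}-\left[\frac{\alpha}{2\pi^2\lambda}\sin\left(\frac{2\pi}{\alpha}\right)\right]^{\alpha/2}\right|>\delta\right)=0.
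\end{align}
\end{corollary}

\subsection{Convergence of the spectral efficiency}

For $a,b>0$, the ratio $(1+a)/(1+b)$ lies between $1$ and $a/b$. Theorem~\ref{t:main} therefore gives the following.

\begin{corollary}\label{c:se}
As $KL\to\infty$ with $\theta<1$, we have $\eta-\log_2(1+\SIR_{\mathrm{asym}})\to0$ in probability.
\end{corollary}

\subsection{The threshold for unbounded co-operation gain}

\begin{theorem}\label{t:thr}
Fix $L\ge1$ and let $K\to\infty$, so that $\SIR$ increases to $S_\infty(0)$.
\begin{enumerate}
\item[(a)] If $\theta<1$, then, in probability,
\begin{align}
\frac{\SIR}{(KL)^{\alpha/2-1}}\to\kappa(\theta)(\pi\lambda)^{-\alpha/2}\|\Pi h_0\|^2,
\end{align}
and the limit is a.s.\ positive and finite.
\item[(b)] If $\theta=1$, then $\SIR\to\infty$ a.s., but $\SIR/K^{\alpha/2-1}\to0$ in probability.
\item[(c)] If $\theta>1$, then $S_\infty(0)<\infty$ a.s., and the mean-square error under full co-operation satisfies
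\begin{align}\label{e:mmse}
\frac1{|\cV|}\int_\cV\E\left[\frac1{1+S_\infty(y)}\right]dy=1-\frac{L\lambda_b}{\lambda}.
\end{align}
\end{enumerate}
\end{theorem}
\noindent{\it Proof:} Part (a) follows from Theorem~\ref{t:main}. Part (c) and the first claim of (b) are contained in Lemma~\ref{l:inf}.

For the second claim of (b), write $H\xi=\sum_x\xi_xh_x$ for finitely supported $\xi$. The definition of $R_\cC$ gives $\|R_\cC^{-1/2}H\xi\|\le\|\xi\|$. Hence, for every $v\in\ell^2(\cA)$,
\begin{align}\label{e:approx}
\|Q^{1/2}v\|\le\gamma^{1/2}\|\xi\|+\|Q\|^{1/2}\|v-H\xi\|.
\end{align}
Take $N=4KL$ in \eqref{e:Q}. The cluster lies in $B_\varrho$ with probability tending to one, so $\|Q\|$ is tight. Since $\Pi=0$, we can choose $\xi$, independently of $K$, so that $\|h_0-H\xi\|$ is arbitrarily small. Since $\gamma\to0$, \eqref{e:approx} gives $\gamma\,\SIR=\|Q^{1/2}h_0\|^2\to0$ in probability. \hfill$\blacksquare$

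\section{SIR and Spectral Efficiency with Specific BS Distributions}

\subsection{Poisson-distributed BSs}

When $\Psi$ is a homogeneous PPP, the integrand in \eqref{e:mmse} does not depend on $y$. For $\theta>1$, a typical mobile under full co-operation therefore has mean-square error exactly $1-1/\theta$ on average, whatever the path-loss exponent. By Jensen's inequality, its mean spectral efficiency is at least $\log_2(\theta/(\theta-1))$.

\subsection{Hexagonal cells}

Let the BSs form a hexagonal grid. The test mobile may be at any fixed position other than a BS, including a cell vertex. All antennas are then statistically equivalent, so Lemma~\ref{l:inf}(a) gives $\E\Pi_{aa}=1-\theta$ for each of them when $\theta<1$. Hence $\E\Gamma_{K,L}=(1-\theta)P_K$, and the mean SIR takes an explicit form.

\begin{corollary}
For a hexagonal grid, as $KL\to\infty$ with $\theta<1$,
\begin{align}
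\E[\SIR]\sim(1-\theta)\,\kappa(\theta)\,(\pi\lambda)^{-\alpha/2}(KL)^{\alpha/2-1}P_K.
\end{align}
\end{corollary}
\noindent{\it Proof:} Take $N=KL$. For large $N$ the cluster lies in $B_\varrho$. By Theorem~\ref{t:main}, $(\gamma\,\SIR-\kappa(\theta)\Gamma_{K,L})/L\to0$ in probability. This sequence is bounded in mean square, by Lemma~\ref{l:eig} and $\gamma\,\SIR\le\|Q\|\|h_0\|^2$. So its mean also tends to zero. Finally, $\kappa(\theta)(1-\theta)P_K/L$ is bounded away from zero over the admissible $K$ and $L$. \hfill$\blacksquare$

\section{Insights and Implications}

\subsection{Effect of the number of co-operating BSs}

From its large-$L$ formula, \cite{GB} places the growth of the SIR between $K^{\alpha/2-1}$ and $K^{\alpha/2}$. Theorem~\ref{t:thr} shows that the exponent is $\alpha/2-1$ for every $L>\lambda/\lambda_b$, and that there is no unbounded growth for $L<\lambda/\lambda_b$. Below unit load, each doubling of a large cluster adds $\alpha/2-1$ b/s/Hz.

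\subsection{Effect of the number of antennas per BS}

For fixed $L$, the limit in Theorem~\ref{t:thr}(a) is random even when the BS positions are given. Thus a large cluster does not remove the effect of fading, and $\Gamma_{K,L}$ cannot be replaced by a multiple of $P_K$. The other factors in \eqref{e:asym} depend on the deployment only through the antenna density $L\lambda_b$ and the number $KL$ of processed antennas. The way in which the antennas are grouped into BSs enters only through $\Gamma_{K,L}$.

\subsection{Effect of the load}

The load acts mainly through $\Pi$, which retains a fraction $1-\theta$ of the antenna dimensions. The constant varies comparatively little. For $\alpha=4$, \eqref{e:kb} gives $4/\pi^2\le\kappa(\theta)\le1$. For every $\alpha$, it gives $\kappa(\theta)\to\alpha/2-1$ as $\theta\to1$. Intermediate values can be computed by the monotone iteration in Appendix~\ref{a:fp}.

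\section{Summary and Conclusions}

We have determined the asymptotic uplink SIR of user-centric MMSE reception for all cluster sizes and all numbers of antennas per BS, provided the antenna density exceeds the mobile density. The fixed-$K$ formula of \cite{GB} is the zero-load limit of this result, and it holds uniformly in $K$. When the antenna density is below the mobile density, even full co-operation leaves the SIR finite.

When the two densities are equal, we have shown only that the SIR diverges and is of smaller order than $K^{\alpha/2-1}$. Its exact order remains open, as do rates of convergence in Theorem~\ref{t:main}. Thermal noise and channel estimation errors are outside our model, and they will limit the useful cluster size in practice.

\appendices

\section{Proof of Lemma~\ref{l:fp}}\label{a:fp}

Let $s^\varphi$ denote $s$ with $\varphi q$ in place of $q$. By Tonelli's theorem, \eqref{e:fp} is equivalent to
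\begin{align}\label{e:weak}
(1-\theta)\sigma(\varphi)=\frac1\pi\int_{|x|>\sqrt\theta}\frac{s^\varphi(x)}{1+s(x)}\,dx+t\int_{|u|\le\ve}\varphi q\,d\sigma
\end{align}
for all measurable $0\le\varphi\le1$. It is enough to check continuous $\varphi$, since both sides define measures.

\emph{Uniqueness.} Let $q_1,q_2$ be solutions, and let $\varphi$ be the indicator of $\{q_1>q_2\}$. If this set has positive measure, then $s_1^\varphi>s_2^\varphi$ and $s_1^{1-\varphi}\le s_2^{1-\varphi}$. The right side of \eqref{e:weak} is then strictly larger for $q_1$ than for $q_2$, a contradiction. By symmetry, $q_1=q_2$ a.e.

\emph{The case $\theta=0$.} Put $\tau=\int q\,d\sigma$. Then $s(x)=\tau|x|^{-\alpha}$, and $w$ is constant. For $\tau>0$,
\begin{align}\label{e:zero}
\tau w=\int_0^\infty\frac{dv}{1+v^{\alpha/2}/\tau}=\tau^{2/\alpha}\frac{2\pi/\alpha}{\sin(2\pi/\alpha)}.
\end{align}
For $t=0$, the solution is therefore the constant displayed in \eqref{e:k0}, and it equals $1/w$. The same holds with any probability measure in place of $\sigma$.

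\emph{Existence.} The map $q\mapsto(1-\theta)/(w+t1_{\{|u|\le\ve\}})$ preserves order. For a constant $q=M$,
\begin{align}
Mw(u)\ge\frac1\pi\int_{|x|\ge2}\frac{M(2|x|)^{-\alpha}}{1+M(|x|/2)^{-\alpha}}\,dx .
\end{align}
This exceeds one for some $M=M(\alpha)$, so the map preserves the bound $q\le M$. Iterate the map from $q=0$ if $\theta>0$, and from a small positive constant if $\theta=0$. The first step increases $q$, by \eqref{e:zero} in the second case, and hence so does every step. The initial $w$ is finite for $|u|<1$. By dominated convergence, the limit solves \eqref{e:fp}, and it is at most $M$.

\emph{Proof of \eqref{e:stab}.} Let $q^*$ be a weak limit point of $q_{t,\ve}$ in $L^2(\sigma)$ as $\ve\to0$. The functions $s^\varphi$ converge pointwise along the subsequence. The integrand in \eqref{e:weak} is at most $\min\{1,M(|x|-\sqrt\theta)^{-\alpha}\}$, and the last term is at most $tM\ve^2$. So $q^*$ is the solution for $t=0$. It follows that the function $w$ belonging to $q_{t,\ve}$ tends to $1/\kappa(\theta)$, uniformly on $|u|\le\ve$. This is by dominated convergence if $\theta>0$, and by \eqref{e:zero} if $\theta=0$. Now \eqref{e:fp} gives \eqref{e:stab}.

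\emph{The limit in \eqref{e:k0}.} From now on $t=0$. With $\tau=\int q\,d\sigma\le M$,
\[
\tau(|x|+\sqrt\theta)^{-\alpha}\le s(x)\le\tau(|x|-\sqrt\theta)^{-\alpha}.
\]
Let $\theta\to0$ in \eqref{e:weak} with $\varphi=1$. By \eqref{e:zero}, $\tau\to\kappa(0)$. The integrand defining $w(0)$ is at most $\min\{2^\alpha/\tau,|x|^{-\alpha}\}$, so $w(0)\to1/\kappa(0)$.

\emph{Proof of \eqref{e:kb}.} Let $p(x)=1$ for $|x|\le\sqrt\theta$ and $p=s/(1+s)$ elsewhere. By \eqref{e:weak} and \eqref{e:sw},
\begin{align}
\frac1\pi\int p\,dx=1,\qquad\frac1{\kappa(\theta)}=\frac1\pi\int(1-p)|x|^{-\alpha}dx .
\end{align}
Bounding $1-p$ by $1_{\{|x|>\sqrt\theta\}}$ gives $\kappa(\theta)\ge(\alpha/2-1)\theta^{\alpha/2-1}$. The upper bound follows from
\[
\frac1{\kappa(\theta)}-\frac2{\alpha-2}=\frac1\pi\int(1_{\{|x|\le1\}}-p)(|x|^{-\alpha}-1)\,dx\ge0 .
\]
For the remaining bound, let $\theta>0$ and write $(1-z)^{-\alpha/2}=\sum_jc_jz^j$. By uniqueness, $q$ is radial. Averaging over angles gives
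\[
|x|^\alpha s(x)=\sum_jc_j^2\int\big(\theta|u|^2/|x|^2\big)^jq(u)\,\sigma(du),
\]
which decreases with $|x|$. Let $p_0(x)=\kappa(0)/(\kappa(0)+|x|^\alpha)$ be the function $p$ for $\theta=0$. Then $p-p_0$ has integral zero and changes sign once, from positive to negative, at some radius $x_0$. Hence
\[
\frac1{\kappa(0)}-\frac1{\kappa(\theta)}=\frac1\pi\int(p-p_0)(|x|^{-\alpha}-x_0^{-\alpha})\,dx\ge0 .
\]

\section{Proof of Lemma~\ref{l:inf}}\label{a:inf}

We use the Mecke formula \cite[Thm.~4.1]{LP}. For a Poisson process $\Phi$ with intensity measure $\nu$ and a nonnegative or absolutely integrable $f$, it states that
\[
\E\sum_{x\in\Phi}f(x,\Phi\setminus\{x\})=\int\E f(x,\Phi)\,\nu(dx).
\]
We apply it to the mobiles together with their fading marks.

Write $\langle f_x\rangle_\Phi=(\lambda|\cV|)^{-1}\E\sum_{x\in\Phi\cap\cV}f_x$. Let $U:\ell^2(\Phi)\to\ell^2(\cA)$ be a $\Lambda$-equivariant random contraction. Decompose the plane into translates of $\cV$ and use invariance. This shows that the expected sum of $|U_{ax}|^2$ over pairs with $z_a\in\cV$ equals the expected sum over pairs with $x\in\cV$. That is,
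\begin{align}\label{e:mtp}
\langle(UU^\dagger)_{aa}\rangle_\cA=\theta\,\langle(U^\dagger U)_{xx}\rangle_\Phi .
\end{align}

\emph{(a)} The map $\xi\mapsto\sum_x\xi_xh_x$ on finitely supported sequences is closable, since its rows are square summable. Let $H=U|H|$ be the polar decomposition of its closure. Then $UU^\dagger=I-\Pi$, and $U^\dagger U$ is the projection onto $(\ker H)^\perp$. By ergodicity, the event $\Pi\ne0$ has probability zero or one.

If $\Pi=0$ a.s., then \eqref{e:mtp} gives $1\le\theta$.

Suppose that $\Pi\ne0$ a.s. Then $\Pi h_y\ne0$ a.s.\ for a probe at almost every $y$. Let $\Pi^{(x)}$ be the projection defined with mobile $x$ removed. By the Mecke formula, $c_x=\Pi^{(x)}h_x$ is nonzero for all $x\in\Phi$, a.s. We have $c_x^\dagger H\xi=\|c_x\|^2\xi_x$ for finitely supported $\xi$, and hence on the whole domain of $H$. So $\ker H=0$ and $U^\dagger U=I$. Now \eqref{e:mtp} gives $\langle\Pi_{aa}\rangle_\cA=1-\theta$. The left side is positive, so $\theta<1$. The two cases together prove (a).

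\emph{(b)} Let $T:\ell^2(\cA)\to\ell^2(\Phi)$ be the closure of the map $c\mapsto(h_x^\dagger c)_x$ on finitely supported $c$. This map is closable because each $h_x$ is square summable. Let $T=V|T|$ be the polar decomposition. The kernel of $T$ lies in the range of $\Pi$, so $I-\Pi\le V^\dagger V\le I$.

Let $S_x$ be the full co-operation SIR of $x\in\Phi$ against the other mobiles, and let $e_x$ be the coordinate vector at $x$. Optimizing over the scale of $c$ in \eqref{e:var} gives
\[
1-(VV^\dagger)_{xx}=\inf_c\|Tc-e_x\|^2=\frac1{1+S_x},
\]
where the infimum is over finitely supported $c$. By \eqref{e:mtp} for $V^\dagger$ and part (a),
\[
\theta\left\langle\frac{S_x}{1+S_x}\right\rangle_\Phi=\langle(V^\dagger V)_{aa}\rangle_\cA\in[\min\{1,\theta\},1].
\]
The left side is also at most $\theta$, so it equals $\min\{1,\theta\}$. The Mecke formula converts this to (b).

\emph{(c)} Put $b_a=\sup_\cC(R_\cC^{-1})_{aa}$ and $m(y)=\sum_a|y-z_a|^{-\alpha}b_a$. Given the network, $m(y)$ is the mean of $S_\infty(y)$, by monotone convergence. So $m(y)<\infty$ implies $S_\infty(y)<\infty$ a.s. On the other hand, given the network,
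\[
\E e^{-S(y;\cC)}=\det(I+D_y^{1/2}R_\cC^{-1}D_y^{1/2})^{-1}\le\big(1+\tr(D_yR_\cC^{-1})\big)^{-1}.
\]
So $m(y)=\infty$ implies $S_\infty(y)=\infty$ a.s.

For $y,y'\notin\Psi$, the ratio $|y-z_a|/|y'-z_a|$ is bounded above and away from zero. Thus the event $m(y)=\infty$ does not depend on $y\notin\Psi$. It is $\Lambda$-invariant and has probability zero or one. By (b), the probability is one exactly when $\theta\le1$.

\emph{(d)} Given $\Psi$, the variable $\|h_0^{[K]}\|^2/P_K$ has mean one and variance at most $1/L$. Let $\theta_k\in[0,1]$ be the average of $1-\Pi_{aa}$ over the antennas of the $k$th BS. Given the network, the mean of $\|(I-\Pi)h_0^{[K]}\|^2/P_K$ is at most $\sum_{k\ge1}(r_1/r_k)^\alpha\theta_k$, for every $K$. By (a), $\E\sum_{r_k\le M}\theta_k\le C_M\theta\to0$ for each $M$. The remaining terms sum to at most $\sum_{r_k>M}(r_1/r_k)^\alpha$, which does not depend on $L$ and tends to zero as $M\to\infty$. This proves (d).

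\section{Proof of Lemma~\ref{l:eig}}\label{a:eig}

We use a standard net argument \cite{Ver}. Let $b\ge1$, and consider the mobiles with $2b\varrho\le|x|\le3b\varrho$. Their mean number is $m=5b^2N$. Let $R'$ be their contribution to $R_\cC$, multiplied by $(b\varrho)^\alpha$. The rescaled path gains lie in $[4^{-\alpha},1]$, so $\E R'\ge4^{-\alpha}mI$.

For a unit vector $c$, the variable $Y=c^\dagger R'c$ is a Poisson sum of independent exponential variables with means at most one. Hence $\log\E e^{v(Y-\E Y)}\le2v^2m$ for $|v|\le1/2$. With $\beta=4^{-\alpha-1}$, Chernoff's bound gives
\[
\Pr(|Y-\E Y|>\beta m)\le2e^{-\beta^2m/8}.
\]
The unit sphere of $\mathbb{C}^{\cC}$ has a $1/4$-net of at most $9^{4N}$ points. The norm of a Hermitian matrix is at most twice the largest modulus of its quadratic form on this net. Thus $R'\ge4^{-\alpha}mI/2$, except with probability at most $2\cdot9^{4N}e^{-5\beta^2b^2N/8}$. For all $b\ge b_0(\alpha)$, it follows that
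\[
\Pr\left(\|Q\|>4^\alpha b^{\alpha-2}\right)\le2e^{-\beta^2b^2/2}.
\]
This bounds all moments of $\|Q\|$.

\section{Proof of Lemma~\ref{l:prof}}\label{a:prof}

For large $N$, Lemma~\ref{l:eig} applies, and $\|Q_t\|\le\|Q\|$. Take a continuous $\varphi$ with $0\le\varphi\le1$, and let $\varphi$ also denote the matrix $\operatorname{diag}(\varphi(z_a/r))$. Put
\[
G=\gamma^{-1}Q_t=(R_\cC+t\gamma J)^{-1}.
\]
For a probe at $\varrho x$, we have $h^\dagger Gh=g^\dagger W_xg$, where $g$ is a standard complex Gaussian vector and
\begin{align}
W_x=\frac1N\,d_x^{1/2}Q_t\,d_x^{1/2},\qquad d_x=\operatorname{diag}\big(|x-z_a/\varrho|^{-\alpha}\big).
\end{align}
In the variable $x$, the mobiles have density $N/\pi$.

\emph{Concentration.} The Poincar\'e inequality for Poisson processes \cite[Thm.~18.7]{LP} states that a square-integrable functional $f$ satisfies
\[
\operatorname{Var}f(\Phi)\le\int\E\big(f(\Phi\cup\{x\})-f(\Phi)\big)^2\,\nu(dx).
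\]
Adding a mobile with channel $h$ subtracts $\gamma Ghh^\dagger G/(1+h^\dagger Gh)$ from $Q_t$. This positive semidefinite matrix has trace at most $\|Q\|\min\{1,h^\dagger Gh\}$. Also, $\tr W_x\le2\|Q\|(|x|-1)^{-\alpha}$ for $|x|>1$. Therefore
\begin{align}\label{e:conc}
\operatorname{Var}\mu_N(\varphi)\le\frac1{\pi N}\int\E\big[\|Q\|^2\min\{1,\tr W_x\}\big]dx=O(1/N).
\end{align}
Since $\E\mu_N\le C\sigma_N$, every subsequence has a further subsequence along which $\E\mu_N\to q\,\sigma_0$ weakly, for some bounded $q\ge0$. We show that $q$ satisfies \eqref{e:weak}, with $\sigma_0$ in place of $\sigma$. The lemma then follows from \eqref{e:conc} and the uniqueness proved in Appendix~\ref{a:fp}.

\emph{An exact identity.} For $W\ge0$, define
\begin{align}
\psi(W)&=\E_g\frac1{1+g^\dagger Wg}=\int_0^\infty\frac{e^{-v}\,dv}{\det(I+vW)},\\
F(W)&=\E_g\frac{Wgg^\dagger}{1+g^\dagger Wg}=\int_0^\infty\frac{e^{-v}\,W(I+vW)^{-1}}{\det(I+vW)}\,dv .
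\end{align}
These formulas show that
\begin{align}\label{e:F}
0\le F(W)\le\psi(W)W,\qquad\tr F(W)=1-\psi(W),\qquad\tr\big(\psi(W)W-F(W)\big)\le\tr W^2 .
\end{align}
Since $g^\dagger Wg$ has mean $\tr W$ and variance $\tr W^2$, we also have
\[
\left|\psi(W)-\frac1{1+\tr W}\right|\le\frac{(\tr W^2)^{1/2}}{1+\tr W}.
\]
Together these give
\begin{align}\label{e:Fapp}
\left|\tr(\varphi F(W))-\frac{\tr(\varphi W)}{1+\tr W}\right|\le\tr W^2+(\tr W^2)^{1/2}.
\end{align}

Expanding $\tr\varphi=\tr(\varphi GG^{-1})$ gives
\[
\tr\varphi=\sum_{x\in\Phi}h_x^\dagger\varphi Gh_x+t\tr(\varphi Q_tJ).
\]
Remove mobile $x$ from $G$ by the rank-one inversion formula, and apply the Mecke formula. This yields
\begin{align}\label{e:id}
\sigma_N(\varphi)=\frac1\pi\int_{\mathbb{R}^2}\E\tr(\varphi F(W_x))\,dx+t\,\E\mu_N(\varphi1_{\{|u|\le\ve\}}).
\end{align}
To justify the use of the Mecke formula, let $g_1$ be the component of $g$ along a top eigenvector of $W$. Then
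\[
\frac{|g^\dagger\varphi Wg|}{1+g^\dagger Wg}\le\min\left\{\frac{\|g\|}{|g_1|},\ \|W\|\|g\|^2\right\}.
\]
The first bound has finite mean, and the mean of the second is integrable over large $x$.

We now split the integral in \eqref{e:id} into three regions. Fix $\beta>0$.

\emph{Mobiles with $|x|>\sqrt\theta+\beta$.} Here, for large $N$, we have $\tr W_x\le C_\beta\|Q\||x|^{-\alpha}$ and $\tr W_x^2\le C_\beta N^{-1}\|Q\|^2|x|^{-2\alpha}$. By \eqref{e:conc}, $\tr(\varphi W_x)\to s^\varphi(x)$ and $\tr W_x\to s(x)$ in probability. By \eqref{e:Fapp} and dominated convergence, the contribution of this region tends to
\[
\frac1\pi\int_{|x|>\sqrt\theta+\beta}\frac{s^\varphi(x)}{1+s(x)}\,dx .
\]

\emph{Mobiles with $\sqrt\theta<|x|\le\sqrt\theta+\beta$.} By \eqref{e:F}, the integrand lies in $[0,1]$. So this region contributes $O(\beta)$.

\emph{Mobiles with $|x|\le\sqrt\theta$.} This region matters only in case (ii). Let $\omega$ be the modulus of continuity of $\varphi$, and let $\zeta>0$. By \eqref{e:F}, the diagonal entries of $F(W_x)$ are nonnegative and sum to $1-\psi(W_x)$. Those with $|x-z_a/\varrho|>\zeta$ sum to at most $2\psi(W_x)\zeta^{-\alpha}\|Q\|$. Hence
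\begin{align}
\left|\tr(\varphi F(W_x))-\varphi(x/\sqrt\theta)\right|\le\omega(\zeta/\sqrt\theta)+\psi(W_x)\big(1+2\zeta^{-\alpha}\|Q\|\big).
\end{align}
Assumption \eqref{e:inner} says that $\int_{|x|\le\sqrt\theta}\E\psi(W_x)\,dx\to0$. By the Cauchy--Schwarz inequality and $\psi\le1$, the expected integral of the last term tends to zero. Letting $\zeta\to0$ shows that this region contributes $\theta\sigma(\varphi)$ in the limit.

If $t>0$, then $\sigma_0=\sigma$ gives no mass to the circle $|u|=\ve$, so the last term of \eqref{e:id} converges to that of \eqref{e:weak}. Letting $\beta\to0$ proves \eqref{e:weak}.

\section{Proof of Lemma~\ref{l:loc}}\label{a:loc}

Let $\bar\theta$ be the limit of $\theta$ along the sequence, so that $\kappa=\kappa(\bar\theta)$. Put $n=\ve^2N$ and $X=JQJ$. Let $A$ be the set of antennas in $B_{\ve r}$, so that $\E|A|\sim n$. Note that $r/\varrho=\sqrt\theta$.

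\emph{Applying Lemma~\ref{l:prof}.} By the ergodic theorem, $\sigma_N\to\sigma$ weakly in probability. If $L$ is fixed, we must also check \eqref{e:inner}. Fix $M$ and $\nu>0$. For large $r$ we have $t\gamma\le\nu$, and then for $y\in B_{r-M}$,
\[
\gamma^{-1}h_y^\dagger Q_th_y\ge h_y^\dagger\big(R_{B(y,M)}+\nu I\big)^{-1}h_y ,
\]
where the inverse is taken on $B(y,M)$ and the vanishing event that $Q$ is set to zero is ignored. The law of the right side is $\Lambda$-periodic in $y$. As $\nu\to0$ and $M\to\infty$, it increases to $S_\infty(y)$, which is infinite by Lemma~\ref{l:inf}(c). So \eqref{e:inner} holds with the expectation taken over $\Psi$ as well.

Every subsequence therefore has a further subsequence along which the hypotheses of Lemma~\ref{l:prof} hold for almost every $\Psi$. By Lemma~\ref{l:eig}, the conditional means of $\mu_N$ have uniformly bounded mass, so we may average over $\Psi$. The relation $Q_t=Q-tQJQ_t$ gives $JQ_tJ=X(I+tX)^{-1}$. Using \eqref{e:stab}, for each fixed $t\ge0$,
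\begin{align}\label{e:res}
\lim\frac1n\,\E\tr\big(X(I+tX)^{-1}\big)=\frac1{\ve^2}\int_{|u|\le\ve}q_{t,\ve}\,d\sigma=\frac{(1-\bar\theta)\kappa}{1+t\kappa}+o_\ve(1).
\end{align}
Here and below, $o_\ve(1)$ tends to zero with $\ve$ and does not depend on the sequence of radii.

\emph{The second moment of $X$.} For $x\ge0$, we have $tx^2\le x-x/(1+tx)+t^2x^3$. By Lemma~\ref{l:eig}, $\E\tr X^3\le Cn$. Using \eqref{e:res} at $0$ and at a fixed $t>0$ gives
\[
\limsup\frac1n\,\E\tr X^2\le\frac{(1-\bar\theta)\kappa^2}{1+t\kappa}+Ct+o_\ve(1).
\]
Since $t$ can be taken arbitrarily small,
\begin{align}\label{e:X2}
\limsup\frac1n\,\E\tr X^2\le(1-\bar\theta)\kappa^2+o_\ve(1).
\end{align}

\emph{$X$ is concentrated on the range of $\Pi$.} Let $e_a$ be the coordinate vector at $a$, and put $v_a=(I-\Pi)e_a$. Then $\tr(X(I-\Pi))=\sum_{a\in A}e_a^\dagger QJv_a$. By \eqref{e:approx},
\begin{align}
|e_a^\dagger QJv_a|\le(1+\|Q\|)\Delta_a,\qquad
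\Delta_a=\|(I-J)v_a\|+\inf_\xi\big(\gamma^{1/2}\|\xi\|+\|v_a-H\xi\|\big),
\end{align}
where the infimum is over finitely supported $\xi$. Note that $\Delta_a\le2\|v_a\|\le2$. We claim that
\[
\E\sum_{a\in A}\Delta_a^2=o(n).
\]

If $L\to\infty$, the claim follows from $\langle\|v_a\|^2\rangle_\cA=\theta\to0$.

Suppose that $L$ is fixed. The infimum in $\Delta_a$ is equivariant. It tends to zero as $\gamma\to0$, because $v_a$ lies in the closed span of the channels. Next, unless $z_a$ is within distance $M$ of the boundary of $B_{\ve r}$, the term $\|(I-J)v_a\|$ is at most the norm of the part of $v_a$ outside $B(z_a,M)$. This norm is also equivariant, and it tends to zero as $M\to\infty$. For each $M$, the expected number of excluded antennas is $o(n)$. Dominated convergence in $\langle\cdot\rangle_\cA$ proves the claim.

By the Cauchy--Schwarz inequality and Lemma~\ref{l:eig}, $\E\tr(X(I-\Pi))=o(n)$. With \eqref{e:res} at $t=0$, this gives
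\begin{align}\label{e:XP}
\lim\frac1n\,\E\tr(X\Pi)=(1-\bar\theta)\kappa+o_\ve(1).
\end{align}

\emph{Conclusion.} Since $0\le J\Pi J\le I$,
\[
\|J(Q-\kappa\Pi)J\|_F^2\le\tr X^2-2\kappa\tr(X\Pi)+\kappa^2\tr(J\Pi).
\]
By Lemma~\ref{l:inf}(a), $n^{-1}\E\tr(J\Pi)\to1-\bar\theta$. Substituting this together with \eqref{e:X2} and \eqref{e:XP}, the leading terms cancel. What remains is $o_\ve(1)$, which proves the lemma.

\end{document}
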